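\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\FP}{\operatorname{FP}}

\begin{document}

\begin{center}
{\Large\bf A NULL QUANTUM INEQUALITY\\[4pt]
CONSTRAINS TRAVERSABLE WORMHOLES\\[4pt]
TO ALL ORDERS IN THE PLANCK LENGTH}\\[18pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ford and Roman argued that a static wormhole of throat radius $r_0$ must typically have structure on a scale no larger than about $(l_pr_0)^{1/2}$, where $l_p$ is the Planck length. Their argument and its later refinements assume that a flat spacetime quantum inequality holds in small regions, and they leave room for thin bands of exotic matter, large redshifts and slowly flaring throats. We prove an inequality for the radial null energy of a massless, minimally coupled scalar field directly in a static, spherically symmetric spacetime with two ends. We apply it to wormholes supported by such fields, in any Hadamard state, together with matter obeying the null energy condition. For every $q$, if the region $r\le 2r_0$ is smooth on a scale $L$ exceeding a $q$-dependent multiple of $l_p$, then light needs a time at least of order $L(L/l_p)^q$ to cross it. If the crossing time is at most a power of $r_0$ in Planck units, the exponent in $L/l_p\lesssim(r_0/l_p)^{1/2}$ can therefore be replaced by any positive number.
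\end{abstract}

\section{Introduction}
\label{sec:intro}

A traversable wormhole defocuses the light rays which pass through it, so its source must violate the null energy condition \cite{MT,MTY}. Quantum fields can do this, but quantum inequalities (QI's) limit the size and duration of the violation. Ford and Roman \cite{FR96} assumed that the Minkowski space QI holds for sampling times short compared with the smallest length $r_m$ in the geometry. For a typical throat of radius $r_0$ they found $r_m\lesssim(l_pr_0)^{1/2}$. For exotic matter confined to a band of thickness $a_0$ they found $a_0\lesssim(l_p^2r_0)^{1/3}$. Fewster and Roman \cite{FR05} made the same assumption for a null-contracted QI and obtained
\begin{equation}
\frac{r_m^2}{r_0}\sqrt{1-b_0'}\lesssim10^5\,l_p\,, \label{eq:old}
\end{equation}
where $b_0'$ is the slope of the shape function at the throat. Bounds of this kind are reviewed in Ref.~\cite{Kontou}. They allow wormholes in which every length is far above $l_p$, provided that some ratio of lengths is as large as a modest power of $r_0/l_p$. Timelike QI's have since been proven in curved spacetime \cite{Fewster,FS,KO1}, but their leading term is the flat one, which is what fixes these exponents.

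A wormhole with two ends would be excluded outright by the self-consistent achronal averaged null energy condition \cite{GO}, which remains a conjecture. Flanagan and Wald \cite{FW} established a smeared version in perturbation theory about flat spacetime. Kontou and Olum \cite{KO2} treated backgrounds obeying the null convergence condition, which a wormhole violates. Wall's derivation \cite{Wall10} assumes the generalized second law, and Yurtsever's argument against large wormholes \cite{Yurtsever} assumes a lower bound on the averaged null energy. There is also a no-go theorem for wormholes built as higher-derivative perturbations of near-horizon geometries \cite{KMY}. Closest in form to our inequality is the smeared null energy condition proposed by Freivogel and Krommydas \cite{FK}. It has been derived for free fields in Minkowski space with an ultraviolet cutoff, by splitting the field into two-dimensional fields \cite{FF}.

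In this paper we obtain a bound which needs no flat spacetime assumption, no cutoff on the states and no expansion about a particular metric. We consider a static, spherically symmetric wormhole with two ends. Its source consists of $n$ free, massless, minimally coupled scalar fields in an arbitrary Hadamard state, and any other matter obeying the null energy condition. Put $\ell_*=(1+B)\sqrt n\,l_p$, where $B$ bounds the coefficients of the quadratic curvature terms in the stress tensor. For a few fields with coefficients of order one, $\ell_*$ is of order $l_p$. Let $\cT$ be the light-crossing time of the region $r\le2r_0$ around the throat, and let $L$ be a length which controls the first $J$ derivatives of the metric there. (These are defined in Eqs.~(\ref{eq:T}) and (\ref{eq:L}).) Our main result is the following.

{\it For every positive integer $q$ there are numbers $J$ and $C_q$, depending only on $q$, such that}
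\begin{equation}
L\ge C_q\,\ell_*\qquad\text{\it implies}\qquad \cT\ge L\Bigl(\frac{L}{\ell_*}\Bigr)^{q}. \label{eq:main}
\end{equation}

Section~\ref{sec:QI} states and proves the new QI. In Sec.~\ref{sec:MT} it is combined with the Einstein equations. Section~\ref{sec:SE} compares Eq.~(\ref{eq:main}) with the earlier bounds for several families of wormholes, and Sec.~\ref{sec:GB} completes its proof. The scope of the result is discussed in Sec.~\ref{sec:con}. We set $\hbar=c=1$, so that $G=l_p^2$. Below, $C$ and $c$ denote positive constants which may change from line to line. Except in Sec.~\ref{sec:SE}, they depend only on the order ($p$ or $q$) to which we work.

\section{A Null Quantum Inequality in Curved Spacetime}
\label{sec:QI}

\subsection{The Inequality}

Consider the smooth metric
\begin{equation}
ds^2=-N^2dt^2+dl^2+r^2d\Omega^2,\qquad N=e^{\Phi(l)},\quad r=e^{\sigma(l)},\quad-\infty<l<\infty. \label{eq:metric}
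\end{equation}
We assume that $\Phi$ is bounded and that $r$ grows at least linearly as $l\to\pm\infty$, as is the case when both ends are asymptotically flat. The spacetime is then globally hyperbolic, and the wave operator has a Green function at zero frequency. The massless field therefore has a ground state with no zero mode, and this state is Hadamard \cite{SV,HM}.

A prime will mean $d/dl$. We also use the tortoise coordinate $x$ and the affine parameter $\lambda$ of radial light rays,
\begin{equation}
dx=dl/N,\qquad d\lambda=N\,dl\,,
\end{equation}
and write derivatives with respect to these as subscripts.

Let $I$ be a compact interval of $l$. We call $L$ a {\it smoothness length of order $J$} for $I$ if, within proper distance $2L$ of $I$,
\begin{equation}
r\ge L,\qquad|\Phi^{(i)}|\le L^{-i},\qquad|\sigma^{(i)}|\le L^{-i}\qquad(1\le i\le J). \label{eq:L}
\end{equation}
Let $Z=\max_IN/\min_IN$ be the redshift across $I$.

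Let $k=e_{\hat t}+e_{\hat l}$ in the static orthonormal frame, and let $\varrho(l)$ be the ground state value of $\langle T_{\mu\nu}\rangle k^\mu k^\nu$ for one field. The stress tensor is defined by Hadamard subtraction with a length $\ell$ in the logarithm. To it may be added the two conserved quadratic curvature tensors $H^{(1)}_{\mu\nu}$ and $H^{(2)}_{\mu\nu}$ of Ref.~\cite{FR96}, with coefficients of magnitude at most $B$. Our inequality is as follows.

{\it For every even $p\ge8$ there are $J$ and $C$ with the following property. If $L$ is a smoothness length of order $J$ for $I$, if $\Lambda\ge C/L$, and if $f$ is a real $C^1$ function vanishing outside $I$, then}
\begin{equation}
\int f^2\varrho\,dx\ \ge\ -C\cL\int\Bigl[\Lambda^2\bigl(f'^2+f^2\sigma'^2\bigr)+\Lambda^4\delta\,f^2\Bigr]dx\,, \label{eq:QI}
\end{equation}
{\it where}
\begin{equation}
\delta=(\Lambda L)^{-p},\qquad\cL=\cB^2+\ln(Z\Lambda L),\qquad\cB=1+B+|\ln\Lambda\ell|\,.
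\end{equation}

The left side is the weighted affine integral of the null energy along a radial ray. Dimensional analysis suggests a lower bound with a term $f^2/L^4$, and that term is the origin of Eq.~(\ref{eq:old}). In Eq.~(\ref{eq:QI}), every term contains a derivative of $f$, the expansion $\sigma'$ of the rays, or the very small factor $\delta$. The scale $\Lambda$ is a free parameter of the estimate and is not a cutoff on the theory. There is no conflict with the absence of null QI's for general states \cite{FR03}, since $\varrho$ refers to the ground state. Other states are dealt with in Sec.~\ref{sec:MT}.

In the rest of this section we use units with $\Lambda=1$. Thus $r\ge L\gg1$ and $\delta=L^{-p}$.

\subsection{Partial Waves}
\label{sec:pw}

Write $\phi=\sum Y_{jm}\psi_{jm}/r$ with real spherical harmonics. Each $\psi_{jm}$ is a field on the $(t,l)$ plane with potential
\begin{equation}
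U=M_j^2+\Box\sigma+(\nabla\sigma)^2,\qquad M_j^2=j(j+1)/r^2 .
\end{equation}
We put $V=N^2U=N^2M_j^2+\sigma_{xx}+\sigma_x^2$. The scalar curvature of the plane is $\cR=-2\Phi_{xx}/N^2$. We pass to Euclidean time $\tau$, mark quantities at a second point by a bar, write $d$ for geodesic distance and $[\,\cdot\,]$ for a coincidence limit, and set
\[
\cD=\partial_l\partial_{\bar l}-(N\bar N)^{-1}\partial_\tau\partial_{\bar\tau}\,.
\]

Fix a point $l_0$ and let $\Sigma$ be the slab $|l-l_0|<L$. Let $K_s$ be the Dirichlet heat kernel of the four-dimensional Laplacian in $\Sigma$. The Euclidean ground state Green function $G$ differs from $G^\Sigma=\int_0^\infty K_s\,ds$ by a smooth function. At $l_0$,
\begin{equation}
\varrho=\FP\int_0^\infty s^z[\cD K_s]\,ds+[\cD(G-G^\Sigma)]+\varrho_{\rm loc}\,. \label{eq:zeta}
\end{equation}
Here FP is the finite part at $z=0$ of the analytic continuation, and $\varrho_{\rm loc}$ is the $kk$ component of a local curvature tensor of dimension four, with coefficients at most $C\cB$.

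Equation~(\ref{eq:zeta}) is the standard relation between heat kernel and Hadamard renormalization \cite{Moretti,HM}. To obtain it, split the integral for $G^\Sigma$ at a small $s_0$ and insert three terms of the heat kernel expansion for $s<s_0$. The singular part of their integral is the Hadamard parametrix. The regular part removes the $1/s_0$ and $\ln s_0$ divergences of the integral over $s>s_0$ and leaves a local tensor, linear in $\ln\ell$. The remainder contributes $O(s_0)$.

Let $K_{j,s}$, $G_j$ and $G_j^\Sigma$ be the corresponding two-dimensional kernels for $-\nabla^2+U$, and define
\begin{equation}
H_j(s)=r^2\Bigl[\cD\frac{K_{j,s}}{r\bar r}\Bigr],\qquad
h_j=r^2\Bigl[\cD\frac{G_j-G_j^\Sigma}{r\bar r}\Bigr],\qquad
e_j=\FP\int_0^\infty s^zH_j\,ds+h_j\,.
\end{equation}
Summing $H_j$ and $h_j$ with weight $(2j+1)/4\pi r^2$ gives $[\cD K_s]$ and $[\cD(G-G^\Sigma)]$. The same splitting of the $s$ integral gives the two-dimensional Hadamard form,
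\begin{equation}
G_j=-\frac1{4\pi}\Bigl(1+\frac{Ud^2}4\Bigr)\ln d^2+w,\qquad
r^2\Bigl[\cD\frac w{r\bar r}\Bigr]=e_j+c_0\sigma'^2, \label{eq:had}
\end{equation}
where $w$ is $C^2$ and $c_0=(\ln4-\gamma_E)/4\pi$.

Renormalization does not commute with the sum over $j$ \cite{FSZ}, so we split off only finitely many of the $e_j$. Fix a smooth function $\theta$, with $0\le\theta\le1$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define
\begin{equation}
\varrho_{\rm low}=\frac1{4\pi r^2}\sum_j(2j+1)\,\theta^2(M_j)\,e_j\,,\qquad\varrho_{\rm high}=\varrho-\varrho_{\rm low}\,.
\end{equation}
We will show that each part obeys Eq.~(\ref{eq:QI}).

We need some facts about the radial functions. For Euclidean frequency $\omega>0$ put $\kappa^2=\omega^2+N^2M_j^2$. Let $\phi_\pm$ be the positive solutions of $(r^2\phi_x)_x=r^2\kappa^2\phi$ which decay as $x\to\pm\infty$. The functions $a=(\ln\phi_-)_x$ and $b=-(\ln\phi_+)_x$ are positive and obey
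\begin{equation}
a_x=\kappa^2-a^2-2\sigma_xa,\qquad-b_x=\kappa^2-b^2+2\sigma_xb\,. \label{eq:ric}
\end{equation}
With $W=(a+b)/2$, the Fourier transform of $G_j$ in $\tau$ is
\begin{equation}
g_\omega(x,\bar x)=\frac1{2\sqrt{W\bar W}}\exp\Bigl(-\int_{\bar x}^xW\,dx\Bigr),\qquad x\ge\bar x .
\end{equation}
Rescale $t$ so that $N(l_0)=1$. In $\Sigma$, the functions $N$, $r$ and $\kappa$ vary by bounded factors, and $\sigma_x=O(1/L)$. The following estimates hold for $|l-l_0|\le L/2$, for any positive solutions of Eq.~(\ref{eq:ric}) in $\Sigma$.

(i) We have $a_x\le C(1+\kappa)^2-a^2/2$. Hence $a\le C(1+\kappa)$ after a unit distance, whatever its initial value. Then $a_x\ge\kappa^2-C(1+\kappa)a$, which gives $a\ge c\kappa^2/(1+\kappa)$. The same bounds hold for $b$, on integrating in the other direction.

(ii) If $M_j(l_0)\le3$ and $\omega\le1$, it follows that $c\omega^2\le a,b\le C$, and that $a_x/a$ and $b_x/b$ are bounded.

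(iii) If $M_j(l_0)\le3$ and $\omega\ge1$, then
\begin{equation}
a=\omega-\sigma_x+\frac V{2\omega}+O(\omega^{-2}),\qquad b=\omega+\sigma_x+\frac V{2\omega}+O(\omega^{-2}), \label{eq:wkb}
\end{equation}
and the remainders have derivatives $O(\omega^{-1})$. Indeed, the explicit part $a_*$ solves Eq.~(\ref{eq:ric}) up to $O(\omega^{-1})$. Thus
\[
(a-a_*)_x=-(a+a_*+2\sigma_x)(a-a_*)+O(\omega^{-1}),
\]
and the damping coefficient is at least $\omega/2$. The argument for $b$ is the same.

\subsection{Low Angular Momenta}

Two-dimensional fields obey energy inequalities along null lines \cite{WY,Flanagan}. Here, however, the null energy of a partial wave contains $\sigma'^2\psi^2$, and $\psi$ cannot be restricted to a null line. We use instead the spacelike line $t=\beta x$ with $\beta$ close to 1, at the cost of a logarithm.

Let $M_j(l_0)\le3$ and $0\le\beta<1$. On this line define
\[
Y=N^{-2}\,r\,(\partial_t+\partial_x)(\psi/r),\qquad S_\beta=N^2\bar N^2\langle Y\bar Y\rangle .
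\]
At spacelike separation, analytic continuation of $G_j$ gives the convergent integral $\langle\psi\bar\psi\rangle=\pi^{-1}\int_0^\infty g_\omega\cosh\omega(t-\bar t)\,d\omega$. Hence, for $y=x-\bar x>0$,
\begin{equation}
S_\beta=\frac1{2\pi}\int_0^\infty\Bigl[A_-e^{-(1-\beta)\omega y}-A_+e^{-(1+\beta)\omega y}\Bigr]d\omega\,, \label{eq:S}
\end{equation}
where
\[
A_-=(\omega-b)(\bar a-\omega)\,g_\omega e^{\omega y},\qquad A_+=(\omega+b)(\bar a+\omega)\,g_\omega e^{\omega y}.
\]
Let $\Theta$ be 1 for $\omega>1$ and 0 otherwise, and define remainders $\tilde A_\pm$ by
\begin{align}
A_-&=\frac{\sigma_x\bar\sigma_x}{2\omega}\,\Theta+\tilde A_-\,,\\
A_+&=2\omega+\sigma_x-\bar\sigma_x-\int_{\bar x}^xV\,dx-\frac{\sigma_x\bar\sigma_x}{2\omega}\,\Theta+\tilde A_+\,.
\end{align}
At coincidence $|\tilde A_\pm|\le C/(1+\omega)^2$. For $y\le1$, each $\tilde A_\pm$ differs from its coincidence value at either point by at most $Cy/(1+\omega)$. For $\omega\le1$ these bounds follow from (ii). For $\omega\ge1$ they follow on substituting Eq.~(\ref{eq:wkb}); the terms $V/\omega$ from the numerator of $A_+$ cancel against those from $\sqrt{W\bar W}$.

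Integrating over $\omega$, we find
\begin{align}
S_\beta={}&-\frac{c_\beta}{y^2}+\frac{V-\sigma_{xx}}{2\pi(1+\beta)}+\mathcal I-\frac{\sigma_x^2}{4\pi}\ln\bigl((1-\beta^2)y^2\bigr)\nonumber\\
&+O\bigl(y+y\,|\ln((1-\beta)y)|\bigr),\qquad\qquad c_\beta=\frac1{\pi(1+\beta)^2}\,. \label{eq:Sexp}
\end{align}
The coefficients may be evaluated at either point, which we take to be $l_0$. The quantity $\mathcal I$ is bounded by $C$ and is {\it independent of $\beta$}.

We can therefore find $\mathcal I$ by setting $\beta=0$. The line is then a geodesic, $d=|l-\bar l|$, and $S_0=N\bar Nr\bar r\,\cD(G_j/r\bar r)$. The mixed transverse derivative of $d^2/2$ is $-(1+\cR d^2/12+O(d^3))$, so Eq.~(\ref{eq:had}) gives
\begin{equation}
\frac{S_0}{N\bar N}=-\frac1{\pi d^2}-\frac{\cR}{24\pi}+\frac U{4\pi}-\frac{\sigma''}{2\pi}-\frac{\sigma'^2}{4\pi}\ln d^2+e_j+c_0\sigma'^2+o(1). \label{eq:S0}
\end{equation}
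Taylor expansion gives, up to terms $O(y)$,
\begin{equation}
\frac{N\bar N}{(l-\bar l)^2}=\frac1{y^2}+\frac{2\Phi_{xx}-\Phi_x^2}{12},\qquad
\frac{N^2\bar N^2}{(\lambda-\bar\lambda)^2}=\frac1{y^2}+\frac{\Phi_{xx}-\Phi_x^2}3\,. \label{eq:schw}
\end{equation}
At $l_0$ we have $N=1$ and $\sigma''=\sigma_{xx}-\Phi_x\sigma_x$. Comparison of Eqs.~(\ref{eq:Sexp}) and (\ref{eq:S0}) then yields
\begin{equation}
\mathcal I=e_j+c_0\sigma'^2-\frac V{4\pi}+\frac{\Phi_x\sigma_x}{2\pi}-\frac{\Phi_{xx}-\Phi_x^2}{12\pi}\,. \label{eq:I}
\end{equation}
In particular $|e_j|\le C$.

Now take $\beta=1-\delta$ and define $E$ by
\begin{equation}
\langle Y\bar Y\rangle=-\frac{c_\beta}{(\lambda-\bar\lambda-i0)^2}+E(\lambda,\bar\lambda). \label{eq:E}
\end{equation}
Then $E$ is a real, symmetric, locally integrable function, with no term supported on the diagonal. To see this, insert $e^{-\varepsilon H}$ between the two operators, where $H$ is the Hamiltonian. The resulting kernel is continuous and of positive type, and is given by Eq.~(\ref{eq:S}) with $\beta y$ replaced by $\beta y-i\varepsilon$. The term $2\omega$ in $A_+$ produces the pole in Eq.~(\ref{eq:E}). All other terms are bounded by an integrable logarithm, uniformly in $\varepsilon$.

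When Eqs.~(\ref{eq:schw}) and (\ref{eq:I}) are inserted in Eq.~(\ref{eq:Sexp}), both $V$ and $\Phi_{xx}-\Phi_x^2$ cancel up to $O(\delta)$. Writing $\Delta=|l-\bar l|$, we are left, for $\Delta\le1/2$, with
\begin{equation}
N^2E=e_j-\frac{N^2\sigma_{\lambda\lambda}}{4\pi}+O\bigl(\delta+(\sigma'^2+\Delta)\,|\ln(\delta\Delta)|\bigr). \label{eq:Eexp}
\end{equation}
This form is unchanged by rescaling $t$, so we may drop the normalization $N(l_0)=1$.

Next we use positivity, as in Ref.~\cite{Fewster}. Let $F$ be a real $C^1$ function supported in the part of $I$ where $M_j\le2$, and put
\[
\hat E(\alpha)=\iint F\bar F\,e^{-i\alpha(\lambda-\bar\lambda)}E\,d\lambda\,d\bar\lambda\,.
\]
The distribution (\ref{eq:E}) is of positive type, and $\hat E$ is even. Therefore
\[
\hat E(\alpha)\ge-c_\beta\int_0^\infty u\,|\hat F(|\alpha|+u)|^2\,du\,.
\]
Let $\eta$ be the triangular function with unit integral and half-width $\delta\min_IN$. Its Fourier transform lies between 0 and 1. Multiplying by $\hat\eta/2\pi$ and integrating over $\alpha$ gives
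\begin{equation}
\iint\eta(\lambda-\bar\lambda)\,F\bar F\,E\,d\lambda\,d\bar\lambda\ \ge\ -\frac{c_\beta}2\int F_\lambda^2\,d\lambda\,.
\end{equation}

Write $2F\bar F=F^2+\bar F^2-(F-\bar F)^2$. On the support of the integrand $\Delta\le C\delta$, so $(\lambda-\bar\lambda)^2|E|\le C$. The term $(F-\bar F)^2$ thus contributes at most $C\int F_\lambda^2d\lambda=C\int F'^2dx$. In the other two terms we use Eq.~(\ref{eq:Eexp}), noting that the $\eta$-average of $|\ln(\delta\Delta)|$ is at most $C\ln(Z/\delta)$. Finally, $\int F^2\sigma_{\lambda\lambda}d\lambda=-2\int FF'\sigma'dx$. The result is
\begin{equation}
\int F^2e_j\,dx\ \ge\ -C\ln(Z/\delta)\int\bigl(F'^2+F^2\sigma'^2+\delta F^2\bigr)dx\,.
\end{equation}

Choose $F=f\,\theta(M_j)/r$. Since $M_j'=-\sigma'M_j$, we have $F'^2\le C(f'^2+f^2\sigma'^2)/r^2$. At each point, the sum of $2j+1$ over the modes with $M_j\le2$ is at most $Cr^2$. Summing over $j$, we obtain
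\begin{equation}
\int f^2\varrho_{\rm low}\,dx\ge-C\ln(ZL)\,\mathcal E^2,\qquad
\mathcal E^2\equiv\|f'\|^2+\|f\sigma'\|^2+\delta\|f\|^2, \label{eq:low}
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(dx)$.

\subsection{High Angular Momenta: The Local Expansion}

Now let $M=M_j(l_0)\ge1$. We first show that $h_j$ is negligible. Let $a_\Sigma$ and $b_\Sigma$ be the analogues of $a$ and $b$ for the Dirichlet problem. With $N(l_0)=1$,
\[
h_j=-\frac1\pi\int_0^\infty\Bigl(\frac{\omega^2+ab}{a+b}-\frac{\omega^2+a_\Sigma b_\Sigma}{a_\Sigma+b_\Sigma}\Bigr)d\omega\,.
\]
By (i), all four functions lie between $c\kappa$ and $C\kappa$ for $|l-l_0|\le L/2$. Since $(a-a_\Sigma)_x=-(a+a_\Sigma+2\sigma_x)(a-a_\Sigma)$, the difference at $l_0$ is $O(\kappa e^{-c\kappa L})$, and likewise for $b$. Thus $|h_j|\le Ce^{-cML}$, and these terms contribute $O(\delta)$ to $\varrho_{\rm high}$.

By a {\it monomial} we mean a product of two-dimensional tensors $\cR$, $\nabla^i\cR$ and $\nabla^i\sigma$ ($i\ge1$), with two indices contracted with $k$ and the rest contracted in pairs. Its dimension $\nu$ is the number of derivatives, with $\cR$ counted as two. For all $s>0$,
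\begin{equation}
H_j(s)=e^{-sM^2}\sum_{\fm}s^{\nu/2-2}P_\fm(sM^2)\,\fm+O\bigl(L^{-p}s^{p/2-2}e^{-csM^2}\bigr). \label{eq:heat}
\end{equation}
The sum is over monomials with $2\le\nu<p$, and the $P_\fm$ are universal polynomials.

This is the usual heat kernel expansion, but we need the remainder to be uniform in $M$. To check this, take $L$ as the unit of length for the moment, so that $M$ is large. In the strip $U\ge M^2/8$, so the heat semigroup has norm at most $e^{-sM^2/8}$. For $s\le1$ use the parametrix
\[
\frac1{4\pi s}\exp\Bigl(-\frac{d^2}{4s}-sQ\Bigr)\sum_{i\le i_0}s^iu_i\,,
\]
cut off at a small fixed $d$. Here $Q\ge M^2/8$ is the average of $j(j+1)/r^2$ along the geodesic joining the two points.

Because $Q+d\,\partial_dQ=j(j+1)/r^2$, the undifferentiated centrifugal potential drops out of the transport equations. The source for $u_i$ consists of a $j$-independent operator acting on $u_{i-1}$, an operator linear in $Q$ acting on $u_{i-2}$, and $|\nabla Q|^2u_{i-3}$. Hence $u_i$ is a polynomial in $M^2$ of degree at most $2i/3$, and $s^iu_ie^{-sQ}=O(s^{i/3}e^{-csM^2})$.

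For large $i_0$, the error in the heat equation, with any fixed number of its derivatives, is then bounded by $e^{-csM^2}$ times as high a power of $s$ as we wish. Duhamel's formula and interior elliptic estimates transfer this bound to the kernel and its derivatives. (Each factor $M^2$ in these estimates costs one power of $s$ and a decrease of $c$.) Only finitely many derivatives of the metric enter, and we take $J$ large enough to include them. The coincidence limits of derivatives of the parametrix are covariant polynomials, and sorting them by dimension gives Eq.~(\ref{eq:heat}). There is no term with $\nu=0$, because $k$ is null. For $s\ge1$, the semigroup bound makes $H_j$ of order $e^{-csM^2}$, and so is each explicit term. This proves Eq.~(\ref{eq:heat}).

We return to units with $\Lambda=1$. After integration over $s$ and summation over $M_j\ge1$, the remainder contributes $O(\delta)$ to $\varrho_{\rm high}$. A monomial $\fm$ acquires the coefficient $\FP\,\Gamma_\fm(z)\,\zeta_r(\nu-2+2z)/4\pi$, where $\Gamma_\fm$ is a fixed combination of gamma functions and
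\begin{equation}
\zeta_r(w)=\frac1{r^2}\sum_j(2j+1)\bigl(1-\theta^2(M_j)\bigr)M_j^{-w}.
\end{equation}
This is a Riemann sum, with step $1/r$ in the variable $(j+\frac12)/r$, for $2\int(1-\theta^2)M^{1-w}dM$. The summand is smooth and vanishes near the lower limit. By the Euler--Maclaurin formula, $\zeta_r(w)-2/(w-2)$ is entire and is bounded on compact sets of $w$, uniformly for $r\ge1$. The same is true of
\[
r\partial_r\zeta_r=(w-2)\zeta_r+\frac1{r^2}\sum_j(2j+1)\,M_j^{1-w}\,\frac{d\theta^2}{dM}(M_j)\,.
\]
The term $\varrho_{\rm loc}$ is a sum of monomials with $\nu=4$, and of $r^{-2}$ times monomials with $\nu=2$. Altogether,
\begin{equation}
\varrho_{\rm high}=\sum_\fm c_\fm(r)\,\fm+O(\delta),\qquad
|c_\fm|+|r\partial_rc_\fm|\le
\begin{cases}C\cB,&\nu\le4,\\ C,&\nu\ge6.\end{cases} \label{eq:loc}
\end{equation}

We need the sign of one coefficient. The monomials which do not contain $\sigma$ can be found by taking $\sigma$ constant. The kernel is then $e^{-sM^2}$ times the heat kernel $K^0_s$ of the Laplacian on a surface. The term of order $s^2$ in the trace of $K^0_s$ on a closed surface is \cite{Sakai}
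\begin{equation}
\frac{s^2}{4\pi}\int\Bigl(\frac{\cR^3}{630}-\frac{|\nabla\cR|^2}{280}\Bigr). \label{eq:sakai}
\end{equation}
Under a trace-free change $\dot g^{ab}$ of the inverse metric, the heat trace changes by $-s\int\dot g^{ab}[\nabla_a\bar\nabla_bK^0_s]$, while $\cR$ changes by $-\nabla_a\nabla_b\dot g^{ab}$. Varying Eq.~(\ref{eq:sakai}), we see that the terms of Eq.~(\ref{eq:loc}) with $\nu=6$ and no $\sigma$ are
\begin{equation}
\frac{\zeta_r(4)}{4\pi}\Bigl(\frac{\cR'^2}{1120\pi}+k^ak^b\nabla_a\nabla_b\Psi\Bigr), \label{eq:six}
\end{equation}
where $\Psi$ is a linear combination of $\cR^2$ and $\Box\cR$. The modes with $2\le M_j\le4$ show that $\zeta_r(4)\ge c$. Thus the coefficient of $\cR'^2$ is bounded below by a positive constant $c_1$.

\subsection{High Angular Momenta: The Integrated Bound}

We now show that the integral of Eq.~(\ref{eq:loc}) is bilinear in $f'$, $\sigma'$, $\cR'$ and derivatives of the last two. We use the counting of boost weights familiar from work on the second law in higher curvature gravity \cite{Wall15,HKR}.

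Expand each monomial in the null frame $k$, $\tilde k=e_{\hat t}-e_{\hat l}$. The weight of a component is its number of $k$ indices minus its number of $\tilde k$ indices. If $A$ is a component of weight $w$ of a static tensor, its covariant derivatives along $k$ and $\tilde k$ are $A'-w\Phi'A$ and $-A'-w\Phi'A$. Call $\nabla^i\sigma$ and $\nabla^i\cR$, with $i\ge1$, {\it gradient factors}. Each component of a gradient factor is then a linear combination of $\sigma',\sigma'',\dots$ or of $\cR',\cR'',\dots$, with coefficients polynomial in the derivatives of $\Phi$.

A monomial with two or more gradient factors is already bilinear. A monomial with only one is a power of $\cR$ times a sum of components of weight two. In each component, commute the derivatives until the outermost is along $k$. A commutator produces either terms with two gradient factors or terms of the original type with fewer derivatives. By induction, only terms $\cR^m(A'-\Phi'A)$ remain, where $A$ is a component of weight one of a gradient factor. For these,
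\begin{equation}
\int f^2c_\fm\cR^m(A'-\Phi'A)\,dx=-\int\bigl(f^2c_\fm\cR^m\bigr)'A\,dx\,,
\end{equation}
and the derivative on the right supplies a factor $f'$, $\sigma'$ or $\cR'$. The term containing $\Psi$ in Eq.~(\ref{eq:six}) is integrated by parts as a whole, with $A=\Psi'$ and $m=0$, so that it acquires a factor $f'$ or $\sigma'$.

Up to $O(\delta\|f\|^2)$, the integral $\int f^2\varrho_{\rm high}dx$ is therefore a finite sum of terms
\begin{equation}
\int\alpha\,f^2u^{(i)}v^{(i')}dx\qquad\text{and}\qquad\int\alpha\,ff'u^{(i)}dx\,,\qquad u,v\in\{\sigma',\cR'\}, \label{eq:bil}
\end{equation}
with $i,i'<p$ and $|\alpha|\le C\cB$. Terms with $u=v=\cR'$ come only from $\nu\ge6$, so for them $|\alpha|\le C$. The total coefficient of $f^2\cR'^2$ is at least $c_1-C/L$, because the contributions from $\nu>6$ contain further derivatives of $\Phi$ or $\sigma$.

It remains to control the higher derivatives. For $1/L\le\gamma\le1$ and $1\le i<p$, we claim that
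\begin{equation}
\|fu^{(i)}\|\le C\gamma\|fu\|+C_\gamma\bigl(\|f'\|+\delta\|f\|\bigr). \label{eq:interp}
\end{equation}
Cover $I$ by adjacent intervals of proper length $1/\gamma$. On each of them $N$ varies by at most a factor $e$. On an interval where $\max|f|\le2\min|f|$, use the standard interpolation inequality
\[
\int|u^{(i)}|^2dl\le C\gamma^{2i}\int u^2dl+C\gamma^{2i-2p}\int|u^{(p)}|^2dl\,,
\]
together with $|u^{(p)}|\le C\delta$. On any other interval $\max|f|\le2\int|f'|dl$, so that $\int f^2dl\le4\gamma^{-2}\int f'^2dl$, and it suffices that $|u^{(i)}|\le C$. Adding the intervals proves Eq.~(\ref{eq:interp}).

Applying the Cauchy--Schwarz inequality and Eq.~(\ref{eq:interp}) to the terms (\ref{eq:bil}), we get
\[
\int f^2\varrho_{\rm high}\,dx\ge(c_1-C\gamma)\|f\cR'\|^2-C_\gamma\cB\bigl(\mathcal E\,\|f\cR'\|+\mathcal E^2\bigr).
\]
Fix $\gamma$ so that $C\gamma\le c_1/2$, which is allowed once $L$ exceeds a constant. Completing the square in $\|f\cR'\|$ gives
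\begin{equation}
\int f^2\varrho_{\rm high}\,dx\ge-C\cB^2\mathcal E^2 . \label{eq:high}
\end{equation}
Equations~(\ref{eq:low}) and (\ref{eq:high}) together prove Eq.~(\ref{eq:QI}).

\section{Semiclassical Morris-Thorne Wormholes}
\label{sec:MT}

A Morris-Thorne wormhole \cite{MT} has the metric (\ref{eq:metric}), with a throat where $r$ takes its minimum value $r_0$. Its shape function $b(r)$ is defined by $r'^2=1-b/r$. We do not require the two sides to be alike, or $r$ to be monotonic on either side. Let $I$ be the component of the region $r\le2r_0$ which contains the throat, and define
\begin{equation}
\cT=\bigl(\max_IN\bigr)\int_I\frac{dl}N\,. \label{eq:T}
\end{equation}
This is the time taken by a radial light ray to cross $I$, on the clock of the least redshifted static observer in $I$.

The $kk$ component of the Einstein tensor is $-2N^2r_{\lambda\lambda}/r$. A cosmological constant does not contribute to this component, and the other matter contributes a nonnegative amount. The semiclassical Einstein equations therefore imply, at every event,
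\begin{equation}
-\frac{N^2r_{\lambda\lambda}}r\ \ge\ 4\pi l_p^2\sum_{\rm fields}\langle T_{\mu\nu}\rangle k^\mu k^\nu . \label{eq:ein}
\end{equation}

The state need not be stationary or spherically symmetric. It can nevertheless be replaced by the ground state, by a known argument (compare Ref.~\cite{FR05}). Along a static worldline with proper time $\tau$, the ground state two-point function of $k^\mu\nabla_\mu\phi$ has the form $\int e^{-iu(\tau-\bar\tau)}d\mu(u)$. The measure $\mu$ is positive, polynomially bounded and carried by $u>0$. In this setting Theorem III.1 of Ref.~\cite{FR03} states that, for every Hadamard state and every real test function $h$,
\begin{equation}
\int h^2\bigl(\langle T_{\mu\nu}\rangle k^\mu k^\nu-\varrho\bigr)d\tau\ge-\frac1\pi\int_0^\infty|\hat h(u)|^2\,\mu\bigl((0,u]\bigr)\,du\,.
\end{equation}
Replace $h$ by $\tau_0^{-1/2}h(\tau/\tau_0)$ and let $\tau_0\to\infty$. The right side tends to zero by dominated convergence. The left side of Eq.~(\ref{eq:ein}) is independent of time, and so
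\begin{equation}
-\frac{N^2r_{\lambda\lambda}}r\ \ge\ 4\pi n\,l_p^2\,\varrho\,.
\end{equation}

Multiply this by $f^2dx$, integrate by parts, and apply Eq.~(\ref{eq:QI}). From now on $B$ refers to the renormalization length $\ell=\sqrt n\,l_p$. We obtain a condition on the geometry alone:
\begin{equation}
\int\bigl(f^2\sigma'^2-2ff'\sigma'\bigr)dx\le\chi\int\bigl(f'^2+f^2\sigma'^2+\Lambda^2\delta f^2\bigr)dx\,,\qquad\chi=C\ell^2\Lambda^2\cL\,. \label{eq:geo}
\end{equation}
If $f$ is a decreasing function of $r$, the left side is positive and quadratic in $\sigma'$. For small $\chi$ it outweighs the first two terms on the right, except very near the ends of $I$. Only a very slow flaring is then possible. Section~\ref{sec:GB} turns this observation into Eq.~(\ref{eq:main}).

\section{Specific Examples}
\label{sec:SE}

Before giving that argument, we show what Eq.~(\ref{eq:main}) says about some standard models. It is convenient to write it as
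\begin{equation}
\frac L{\ell_*}\le\max\Bigl\{C_q,\ \Bigl(\frac{\cT}{\ell_*}\Bigr)^{1/(q+1)}\Bigr\}. \label{eq:main2}
\end{equation}
We take $r_0\ge\ell_*$. In this section the constants may also depend on a fixed profile function $h$.

\subsection{$\Phi=0$, $b=r_0^2/r$ Wormholes}

Here $r^2=r_0^2+l^2$. We may take $L=cr_0$, and $\cT=2\sqrt3\,r_0$. The case $q=1$ gives $r_0\le C\ell_*$. This is the conclusion of Ref.~\cite{FR96}, now obtained without the flat spacetime assumption.

\subsection{Thin Band Wormholes}

A smooth version of the ``absurdly benign'' wormhole of Ref.~\cite{MT} has $\Phi=0$ and $r=r_0+a_0h(l/a_0)$, with $a_0\le r_0$. The function $h$ is smooth and even, vanishes at 0, increases on $(0,\infty)$, and has unit slope beyond 1. Spacetime is flat outside the band $|l|\le a_0$. We may take $L=ca_0$, and $\cT\le Cr_0$. Hence
\begin{equation}
a_0\le C\,\ell_*\Bigl(\frac{r_0}{\ell_*}\Bigr)^{1/(q+1)}\qquad\text{for every }q .
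\end{equation}
The exponent found by Ford and Roman was $1/3$. We see that the thickness of the band cannot grow as any positive power of the throat radius.

\subsection{``Proximal Schwarzschild'' Wormholes}

These have $r'^2=1-r_0/r$ and $N^2=1-r_0/r+\epsilon/r^2$, where we take $\sqrt\epsilon\le r_0/2$. The ratio $r/r_0$ is a fixed smooth even function of $l/r_0$. Near $I$, the function $N^2$ is comparable to $(l^2+\epsilon)/r_0^2$. Its first derivative is $O(|l|/r_0^2)$, and its $i$th derivative is $O(r_0^{-i})$ for $i\ge2$. We may therefore take $L=c\sqrt\epsilon$, and $\cT\le Cr_0\ln(r_0/\sqrt\epsilon)$. Absorbing the logarithm into the power, we find
\begin{equation}
\sqrt\epsilon\le C\,\ell_*\Bigl(\frac{r_0}{\ell_*}\Bigr)^{1/q}\qquad\text{for every }q .
\end{equation}
For small $\epsilon$ the radius of curvature at the throat is about $2\sqrt\epsilon$. In this example, then, the curvature itself must be nearly Planckian.

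Equation~(\ref{eq:old}) gives the exponent $1/2$, as does the bound of Ref.~\cite{FR96} at a fixed boost. Ford and Roman argued for a stronger conclusion by increasing the boost. That step is open to the objection that a fast observer spends very little time in the exotic region \cite{FR05}.

\subsection{Slowly Flaring Wormholes}

Let $\Phi=0$ and $r=r_0h(l/D)$, with $D\ge r_0$. Here $h$ is smooth, grows linearly at infinity, and has minimum $h(0)=1$. Then $1-b_0'=2h''(0)r_0^2/D^2$, so Eq.~(\ref{eq:old}) is satisfied once $D$ is of order $r_0^2/l_p$. We may take $L=cr_0$, and $\cT\le CD$. For $r_0\ge C\ell_*$ our bound requires
\begin{equation}
D\ge c\,r_0\Bigl(\frac{r_0}{\ell_*}\Bigr)^{q}\qquad\text{for every }q .
\end{equation}

\section{A General Bound for Wormholes}
\label{sec:GB}

We now derive Eq.~(\ref{eq:main}) from Eq.~(\ref{eq:geo}). Given $q$, let $p=4q+4$ and take the corresponding $J$ from Sec.~\ref{sec:QI}. Put $X=L/\ell_*$ and suppose that
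\begin{equation}
\cT<LX^q . \label{eq:sup}
\end{equation}
We will show that this is impossible once $X$ exceeds a constant.

First we bound the redshift. Since $|\sigma'|\le1/L$ and $r$ doubles on each side of the throat, $I$ has proper length at least $2L\ln2>L$. It therefore contains an interval of length $L$ on which $N\le e\min_IN$. This gives $\cT\ge ZL/e$, and hence $Z\le eX^q$.

Next choose $\Lambda=(L\ell_*)^{-1/2}$. Then $\Lambda L=X^{1/2}$ is large, as Eq.~(\ref{eq:QI}) requires, and $\Lambda\ell=X^{-1/2}/(1+B)$. It follows that $\cL\le C(1+B)^2\ln^2X$. For large $X$,
\begin{equation}
\chi\le CX^{-1}\ln^2X\le X^{-1/2},\qquad\Lambda^2\delta=L^{-2}X^{-2q-1}. \label{eq:small}
\end{equation}

On $I$ let $g=\ln(2r_0/r)$. This function lies between 0 and $\ln2$, and vanishes at the ends of $I$. Take $f=g^m$ with $m=2q+2$. Since $\sigma'=-g'$ and $\chi\le1$, Eq.~(\ref{eq:geo}) implies
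\begin{equation}
\int_I\bigl(2mg^{2m-1}-\chi m^2g^{2m-2}\bigr)g'^2\,dx\le\Lambda^2\delta\int_Idx\,.
\end{equation}
By considering $g\ge\chi m$ and $g\le\chi m$ separately, we see that
\[
\chi m^2g^{2m-2}\le mg^{2m-1}+m(\chi m)^{2m-1}.
\]
Using $|g'|\le1/L$ and Eq.~(\ref{eq:small}), we obtain
\begin{equation}
\int_Ig^{2m-1}g'^2\,dx\le CL^{-2}X^{-2q-1}\int_Idx\,. \label{eq:slow}
\end{equation}

On the other hand, $g$ rises from 0 to $\ln2$ and falls back to 0, so
\[
\int_Ig^{m-1/2}|g'|\,dl\ge\frac{2(\ln2)^{m+1/2}}{m+1/2}\equiv c_2\,.
\]
Write $dl=N\,dx$ and apply the Cauchy--Schwarz inequality. With Eqs.~(\ref{eq:slow}) and (\ref{eq:sup}), this gives
\begin{equation}
c_2^2\le\bigl(\max_IN\bigr)^2\int_Idx\int_Ig^{2m-1}g'^2\,dx\le C\,\frac{\cT^2}{L^2}\,X^{-2q-1}<\frac CX\,.
\end{equation}
This fails once $X$ exceeds a constant $C_q$, which proves Eq.~(\ref{eq:main}).

\section{Conclusions}
\label{sec:con}

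We have proven a quantum inequality for the radial null energy in a static, spherically symmetric spacetime, and have used it to bound the crossing time of a semiclassical wormhole. The earlier bounds could be met by making the exotic band thin, the redshift large or the flaring slow, each by a fixed power of $r_0/l_p$. None of these devices suffices. In any family of growing wormholes with $\cT/\ell_*$ bounded by a power of $r_0/\ell_*$, the ratio $L/\ell_*$ falls below any given positive power of $r_0/\ell_*$ when $J$ is large enough. The quantitative hypotheses concern only the neighborhood of the region $r\le2r_0$, so the short-distance structure must be located there.

The result has several limitations. We have not evaluated $C_q$ or $J$. The improvement is thus in the exponents, and we give no numerical bound for a throat of a given size. The length $L$ involves more derivatives of the metric than the length $r_m$ of Ref.~\cite{FR96}, and it can be much smaller than the radius of curvature if the metric has fine ripples. Equation~(\ref{eq:main}) does not exclude wormholes with Planck-scale structure, such as those found in an approximate treatment in Ref.~\cite{HPS}. Nor does it exclude throats whose crossing time grows faster than every power of their size. It is therefore not a proof of the self-consistent achronal averaged null energy condition.

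We have also restricted the matter and the topology. Other quantum fields, nonminimal couplings, and reflecting plates such as those of Ref.~\cite{MTY} are not covered. The assumption of two separate ends enters through the form of the two-point function in Eq.~(\ref{eq:S}). It does not hold for the wormhole of Maldacena, Milekhin and Popov \cite{MMP}, whose negative energy comes from fields circulating through the throat and back through the exterior.

\end{document}
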